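# The Oblivious Transfer Capacity of the Gaussian Channel above 0 dB, and a Factor-Two Formula for All Discrete Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender and a receiver, connected by a noisy channel and a free noiseless link, wish to perform oblivious transfer of long strings. How many bits can they transfer per channel use? For honest-but-curious parties, we answer this question for the additive white Gaussian noise channel at every signal-to-noise ratio $s\ge1$: the capacity is $\frac12\log\frac{4s}{1+s}$, and a strong converse holds. For every discrete memoryless source or channel, we determine the capacity within a factor of two. It lies between $I(X\wedge Y'|Y)$ and twice this quantity, maximized over the input distribution for a channel, where $Y$ and $Y'$ are independent outputs for the same input $X$. The converse and the general protocol adapt the information spectrum method developed for simulating interactive protocols. The optimal Gaussian protocol hides the receiver's choice in the sign of the noise.

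## I. Introduction

Party 1 holds two strings $K_0,K_1$, and Party 2 holds a bit $B$. In *oblivious transfer* (OT), Party 2 must learn $K_B$ and nothing about the other string, while Party 1 must learn nothing about $B$. Noiseless communication alone cannot achieve this with information theoretic security, but a noisy channel can [4]. How long can the strings be when the channel is used $n$ times? The question matters in cryptography because OT suffices for general secure two-party computation [8]. In information theory, it is the counterpart of secret key agreement for parties who distrust each other.

The optimal rate, the *OT capacity*, was introduced by Nascimento and Winter [11]. Ahlswede and Csiszár [1] bounded it above by $\min\{I(X\wedge Y),H(X|Y)\}$ and attained this bound for a class of erasure channels. Rao and Prabhakaran [13] improved the upper bound to
$$\min_{Q-X-Y}\; I(X\wedge Q|Y)+I(X\wedge Y|Q). \tag{1}$$
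For a channel, both bounds are maximized over the input distribution. Tyagi and Watanabe [17] obtained single-shot versions of the bound of [1] by reduction to secret key agreement.

For channels without erasures, the standard approach is to emulate erasures first. This is done for the binary symmetric channel in [1], with improvements in [14], [15], and protocols for the Gaussian channel were given by Isaka [7]. To the best of our knowledge, the following questions have remained open. (a) What is the OT capacity of the Gaussian channel, at any positive signal-to-noise ratio? (b) Does it increase if fixed errors are tolerated? (c) Is there a single-letter quantity that gives the OT capacity of every discrete channel up to a universal constant?

We settle (a) and (b) at all signal-to-noise ratios of at least one, and we settle (c). Our starting point is the work of Tyagi, Venkatakrishnan, Viswanath and Watanabe [16] on a different problem, the simulation of interactive protocols. They measure the cost of a message by the tail of an information density, prove their converse through secret key agreement, and slice the spectrum of the density to obtain nearly uniform pieces. Applied to OT, slicing leads to the following quantity.

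**Definition 1 (Resampling information).** Given $(X,Y)$, draw $Y'$ from $\mathrm P_{Y|X}(\cdot|X)$, independently of $Y$ given $X$. The *resampling information* is
$$J(X,Y)=I(X\wedge Y'|Y).$$
For a discrete channel $W$, let $J(W)=\max_{\mathrm P_X}J(X,Y)$.

### A. Summary of results

**Gaussian capacity.** At signal-to-noise ratio $s\geq1$, the OT capacity of the Gaussian channel is
$$C=\frac12\log\frac{4s}{1+s}.$$
It equals the Shannon capacity at $s=1$ and increases to one bit as $s\to\infty$. For a Gaussian source with correlation $\rho$, where $1/2\le\rho^2<1$, the capacity is $\log(2|\rho|)$. For $s<1$ we obtain only upper and lower bounds, whose ratio tends to one as $s\to0$ and as $s\to1$.

**Strong converse.** Our upper bounds hold whenever the error probability and the two security parameters sum to less than one.

**General sources and channels.** For finite alphabets, $J\le C\le 2J$. Neither constant can be improved. The new part is the lower bound, since for vanishing errors the upper bound follows from (1) with $Q=Y'$. In particular, (1) is always tight within a factor of two.

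**Example 1 (Binary symmetric channel).** For crossover probability $p$, a uniform input gives
$$C\ge h_b(2p(1-p))-h_b(p),$$
where $h_b$ is the binary entropy. At $p=0.11$ this is about $0.214$, whereas the rate in [1] is about $0.087$. The ratio of our bound to the upper bound $\min\{h_b(p),1-h_b(p)\}$ tends to one as $p\to0$ and as $p\to1/2$.

### B. Proof techniques

**The converse.** Introduce a fictitious eavesdropper who sees the transcript and a noisy copy $Q$ of each channel input. When $B=1$, both parties know $K_1$. The secret key converse then limits the eavesdropper's uncertainty about $K_1$ to roughly the density of $I(X\wedge Y|Q)$. Since Party 1 cannot detect $B$, the same limit applies when $B=0$. Party 2 can imitate the eavesdropper at a cost equal to the information complexity density [16] of the one-message protocol that sends $Q$. This gives a tail version of (1). The first step uses the conditional independence test of [17].

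**The general protocol.** Party 2 runs two copies of the interactive Slepian–Wolf scheme used in [16]. Copy $B$ carries hashes of $Y$, and the other copy carries random bits. Party 1 keeps a short list of candidates for each copy and pairs candidates from the same slice of the spectrum. Party 2 then points to the pair containing $Y$. Both members of the pair are almost equally likely, so $B$ stays hidden. Placing a decoy beside a real object is an old idea in OT [6], and isolating two candidates is the purpose of interactive hashing [10], [3]. Slicing makes these ideas work when Party 1 has arbitrary side information.

**The Gaussian protocol.** Write $Y=X+N$. Using linear hashing in the manner of Körner and Marton [9], we let Party 1 learn $(-1)^BN$, which reveals nothing about $B$. Party 1 then knows both $X+N$ and $X-N$, but not which one was received. Reduction modulo *twice* the kernel of the hash saves one bit of leakage per sample, and this saving makes the protocol optimal. The matching $Q$ renders the two candidates conditionally independent, as in Ozarow's converse for multiple descriptions [12].

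### C. Organization

Section II defines the problem and Section III states the results. Section IV collects the facts about key extraction that we need. Section V proves the converse, and Section VI gives the two protocols. The capacity results are derived in Section VII.

### D. Notations

Logarithms are binary, and $d(\cdot,\cdot)$ is the total variation distance. We write $h(z|x)=-\log \mathrm P_{Z|X}(z|x)$ for the conditional entropy density. The symbol $\mathrm P_b$ denotes probability given $B=b$, and $\|\cdot\|$ is the Euclidean norm.

## II. Problem Statement

The strings $K_0,K_1$ are uniform on $\{0,1\}^\ell$, the bit $B$ is uniform, and the parties have private randomness $U_1,U_2$. These five variables are independent.

In the *channel model*, Party 1 sends $X_1,\dots,X_n$ over a memoryless channel $W$, and Party 2 receives $Y_1,\dots,Y_n$. Before, between and after these uses, the parties may exchange any bounded number of noiseless bits, which form the transcript $\Pi$. Each input and each message is a function of what its sender has seen so far. The final views are
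$$V_1=(K_0,K_1,U_1,\Pi),\qquad V_2=(B,U_2,Y^n,\Pi),$$
and Party 2 outputs a function $\hat K$ of $V_2$.

In the *source model*, the parties start with independent and identically distributed (IID) samples $(X^n,Y^n)$. This is the special case in which $X^n$ is an IID part of $U_1$ and is sent before any discussion.

**Definition 2 (Oblivious transfer).** A protocol is an $(\varepsilon,\delta_1,\delta_2)$-OT of length $\ell$ if, for $b=0,1$,
$$\mathrm P_b(\hat K\ne K_b)\le\varepsilon, \tag{2}$$
$$d\big(\mathrm P_{K_{1-b}V_2|B=b},\ \mathrm P_{\rm unif}\times \mathrm P_{V_2|B=b}\big)\le\delta_1, \tag{3}$$
$$d\big(\mathrm P_{V_1|B=0},\ \mathrm P_{V_1|B=1}\big)\le\delta_2. \tag{4}$$

**Definition 3 (OT capacity).** Let $L_n(\varepsilon,\delta_1,\delta_2)$ be the supremum of the lengths achievable with $n$ uses or samples. The OT capacity is
$$C=\lim_{\varepsilon\downarrow0}\ \liminf_{n\to\infty}\frac1nL_n(\varepsilon,\varepsilon,\varepsilon).$$

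The *Gaussian channel* with signal-to-noise ratio $s$ is $Y_i=X_i+N_i$, with $N_i\sim\mathcal N(0,1)$ and $\sum_iX_i^2\le ns$ almost surely. The *Gaussian source* has instead IID inputs $X_i\sim\mathcal N(0,s)$, so that $\rho^2=s/(1+s)$.

**Problem.** Determine $C$ for a given source or channel.

*Remark 1.* As in [1], [13], the parties follow the protocol. We do not treat active cheating.

*Remark 2.* If $\varepsilon+\delta_1+\delta_2\ge1$, every length is achievable. The parties choose publicly and at random among sending nothing, sending both strings, and revealing $B$ to obtain $K_B$.

## III. Main Results

We first state two single-shot bounds and then the capacity results.

### A. Upper bound

Fix an auxiliary channel $W'(q|x)$ and strictly positive conditional densities $\alpha(q|y)$ and $\beta(y|q)$. All densities are with respect to counting or Lebesgue measure. Given an execution of a protocol, draw $Q_i\sim W'(\cdot|X_i)$ independently, and put
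$$\zeta_1=\sum_{i=1}^n\log\frac{W'(Q_i|X_i)}{\alpha(Q_i|Y_i)},\qquad 
\zeta_2=\sum_{i=1}^n\log\frac{W(Y_i|X_i)}{\beta(Y_i|Q_i)}.$$

**Theorem 1.** Consider an $(\varepsilon,\delta_1,\delta_2)$-OT of length $\ell$. If $\lambda_1,\lambda_2\in\mathbb R$ and $\gamma>0$ satisfy
$$\varepsilon+\delta_1+\delta_2+\mathrm P_0(\zeta_1>\lambda_1)+\mathrm P_1(\zeta_2>\lambda_2)+3\cdot2^{-\gamma}\le1, \tag{5}$$
then $\ell\le\lambda_1+\lambda_2+3\gamma$.

### B. Lower bound

Let the parties observe one sample of a pair $(X,Y)$, and let $Z$ be a function of $Y$ with finitely many values. Draw $Z'$ from $\mathrm P_{Z|X}(\cdot|X)$, independently of $Y$ given $X$. We write $h(z'|y)=-\log \mathrm P_{Z'|Y}(z'|y)$.

**The parameters.** Fix $0<\Delta\le1$, positive integers $R,c,\gamma$, and reals $\lambda$ and $\lambda_{\min}\ge c$. Here $R$ is the number of slices and $\Delta$ is their width. Put
$$\lambda_{\max}=\lambda_{\min}+R\Delta,\quad M=2^{c+\gamma+2},\quad t=c+2\gamma+2,\quad \kappa=M\log(1+R\,4^t),$$
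$$\varepsilon_0=\Pr\big(h(Z|X)\notin[\lambda_{\min},\lambda_{\max})\big)+2\sqrt{R2^{-c}}+3\cdot2^{-\gamma},$$
$$\varepsilon_1=\varepsilon_0+2^{c+2}\Pr\big(h(Z'|Y)<\lambda\big).$$

**Theorem 2.** There is an $(\varepsilon_1,\ \varepsilon_1+2^{1-\gamma},\ \varepsilon_0+\Delta)$-OT of length $\lfloor\lambda-\lambda_{\max}-\kappa-2\gamma\rfloor$, provided this number is positive.

Thus the length is roughly the lower tail of $h(Z'|Y)$ minus the upper tail of $h(Z|X)$.

### C. The Gaussian channel and source

**Theorem 3.** Let $s\ge1$, and let $\varepsilon,\delta_1,\delta_2>0$ have sum less than one. For both the Gaussian channel and the Gaussian source,
$$\lim_{n\to\infty}\frac1nL_n(\varepsilon,\delta_1,\delta_2)=C=\frac12\log\frac{4s}{1+s}.$$
For $0<s<1$, both models satisfy
$$\frac12\log\frac{\max\{4s,\,1+2s\}}{1+s}\le C\le\frac12\log(1+s).$$

### D. General formula within a factor of two

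**Theorem 4.** Consider a source with finite alphabets and $J=J(X,Y)$, or a channel with finite alphabets and $J=J(W)$. If $\varepsilon,\delta_1,\delta_2>0$ have sum less than one, then
$$J\le\liminf_{n\to\infty}\frac1nL_n(\varepsilon,\delta_1,\delta_2)\le\limsup_{n\to\infty}\frac1nL_n(\varepsilon,\delta_1,\delta_2)\le2J.$$
In particular, $J\le C\le2J$.

*Remark 3.* The binary erasure channel with erasure probability $p$ has $J=p(1-p)$ and, by [1], $C=\min\{p,1-p\}$. Hence $C/J$ takes every value in $(1,2]$.

## IV. Background: Key Extraction

### A. Leftover hash lemma

A random map $G:\mathcal Z\to\{0,1\}^\ell$ is *2-universal* if any two distinct points collide with probability at most $2^{-\ell}$. We use the following standard form of the leftover hash lemma (cf. [2]).

**Lemma 5.** If $\mathcal Z$ is finite, $G$ is 2-universal, and $\nu$ is a finite nonnegative measure on $\mathcal Z$, then
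$$\mathbb E\sum_k\big|\nu(G^{-1}(k))-2^{-\ell}\nu(\mathcal Z)\big|\le\Big(2^\ell\sum_z\nu(z)^2\Big)^{1/2}.$$

Indeed, 2-universality bounds the expected sum of the squared differences by $\sum_z\nu(z)^2$, and the Cauchy–Schwarz inequality gives the claim.

### B. From two candidates to oblivious transfer

Both of our protocols end with the usual step of masking the strings by extracted keys, as in [1].

**Lemma 6.** Suppose that a protocol not involving $K_0,K_1$ gives Party 1 two values $Z_0,Z_1$ and Party 2 a value $Z$, all in a countable set. Suppose that it satisfies (4), and that the following hold under each $\mathrm P_b$:

1. The view of Party 2 is a function of a pair $(E,T)$, where $T$ takes at most $2^\kappa$ values.
2. There is an event $\mathcal G$ of probability at least $1-\varepsilon$ on which $Z_b=Z$.
3. For all $z$, $\mathrm P_b(Z_{1-b}=z,\ \mathcal G\mid E)\le2^{-H}$ almost surely.

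Then, for $\gamma>0$, there is an $(\varepsilon,\varepsilon+2^{1-\gamma},\delta_2)$-OT of length $\ell=\lfloor H-\kappa-2\gamma\rfloor$, provided $\ell>0$.

*Proof.* Choose a finite set $\mathcal Z$ that contains $Z_0$ and $Z_1$ with probability at least $1-2^{-\gamma}$ under both $\mathrm P_b$. Party 1 draws a 2-universal $G$ on $\mathcal Z$, extended by zero elsewhere. It sends $G$, $K_0\oplus G(Z_0)$ and $K_1\oplus G(Z_1)$. Party 2 unmasks string $B$ with $G(Z)$. This gives (2). Condition (4) is preserved because the new part of Party 1's view is generated from the old part without using $B$.

Since $K_0,K_1$ are uniform and independent of the first phase, the distance in (3) is at most the distance of $G(Z_{1-b})$ from a uniform string independent of $(E,T,G)$. Fix $E$. For each value $\tau$ of $T$, apply Lemma 5 to
$$\nu_\tau(z)=\mathrm P_b(Z_{1-b}=z,\ T=\tau,\ \mathcal G\mid E),\qquad z\in\mathcal Z.$$
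By the Cauchy–Schwarz inequality, the resulting bounds sum to at most
$$\Big(2^{\ell+\kappa}\sum_{\tau,z}\nu_\tau(z)^2\Big)^{1/2}\le2^{(\ell+\kappa-H)/2}\le2^{-\gamma}.$$
The omitted outcomes have probability at most $\varepsilon+2^{-\gamma}$ and add at most this amount to the distance. ∎

## V. Proof of Upper Bound

We prove Theorem 1 in three steps.

### A. From oblivious transfer to a secret key

Fix $B=1$. Let $\tilde{\mathrm P}$ be the law of the protocol when each $Q_i$ is drawn from $W'(\cdot|X_i)$ and $Y_i$ is then drawn from $\beta(\cdot|Q_i)$. Thus $d\mathrm P_1/d\tilde{\mathrm P}=2^{\zeta_2}$.

Write $\omega=(k_0,k_1,u_1)$. Given $\omega$ and $u_2$, the density of $(\Pi,Y^n,Q^n)$ under $\tilde{\mathrm P}$ at $(\tau,y^n,q^n)$ is
$$\Big[\chi_1(\omega,\tau)\prod_iW'\big(q_i|x_i(\omega,\tau)\big)\Big]\cdot\Big[\chi_2(u_2,y^n,\tau)\prod_i\beta(y_i|q_i)\Big].$$
Here $\chi_j$ is the indicator that the messages of Party $j$ in $\tau$ agree with its data. It follows that $V_1$ and $V_2$ are independent given $(Q^n,\Pi)$ under $\tilde{\mathrm P}$.

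Define
$$r(k|q^n,\tau)=\tilde{\mathrm P}(\hat K=k\mid Q^n=q^n,\Pi=\tau),$$
choosing a version that is a probability vector for every $(q^n,\tau)$. Let
$$\mathcal A=\{r(K_1|Q^n,\Pi)\ge2^{-\lambda_2-\gamma}\}.$$
Conditional independence gives
$$\tilde{\mathrm P}(\hat K=K_1,\ \mathcal A^c)=\tilde{\mathbb E}\big[r(K_1|Q^n,\Pi)\mathbf 1_{\mathcal A^c}\big]\le2^{-\lambda_2-\gamma}.$$
Changing measure on $\{\zeta_2\le\lambda_2\}$ and using (2), we obtain
$$\mathrm P_1(\mathcal A^c)\le\varepsilon+\mathrm P_1(\zeta_2>\lambda_2)+2^{-\gamma}. \tag{6}$$

### B. From one choice to the other

The event $\mathcal A$ depends only on $(V_1,Q^n)$. The view $V_1$ determines $X^n$, and the law of $Q^n$ given $V_1$ is $\prod_iW'(\cdot|X_i)$ under both $\mathrm P_0$ and $\mathrm P_1$. Therefore (4) implies
$$\mathrm P_0(\mathcal A^c)\le \mathrm P_1(\mathcal A^c)+\delta_2. \tag{7}$$

### C. From the eavesdropper to Party 2

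Now fix $B=0$. Let $\hat{\mathrm P}$ be the law obtained by running the real protocol and afterwards drawing $Q_i\sim\alpha(\cdot|Y_i)$. Thus $d\mathrm P_0/d\hat{\mathrm P}=2^{\zeta_1}$. Define the probability vector
$$g(k|y^n,\tau)=\int r(k|q^n,\tau)\prod_i\alpha(q_i|y_i)\,dq^n$$
and the event $\mathcal D=\{g(K_1|Y^n,\Pi)<2^{-\lambda_1-\lambda_2-2\gamma}\}$. Then
$$\begin{aligned}
\mathrm P_0(\mathcal A\cap\mathcal D,\ \zeta_1\le\lambda_1)
&\le2^{\lambda_1}\hat{\mathrm P}(\mathcal A\cap\mathcal D)\\
&\le2^{\lambda_1+\lambda_2+\gamma}\,\hat{\mathbb E}\big[r(K_1|Q^n,\Pi)\mathbf 1_{\mathcal D}\big]\\
&=2^{\lambda_1+\lambda_2+\gamma}\,\hat{\mathbb E}\big[g(K_1|Y^n,\Pi)\mathbf 1_{\mathcal D}\big]\le2^{-\gamma}.
\end{aligned}$$
Together with (5), (6) and (7), this yields $\mathrm P_0(\mathcal D^c)\ge\delta_1+2^{-\gamma}$.

On the other hand, $\mathcal D^c$ places $K_1$ in a set that is determined by $V_2$ and has at most $2^{\lambda_1+\lambda_2+2\gamma}$ elements. By (3),
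$$\mathrm P_0(\mathcal D^c)\le\delta_1+2^{\lambda_1+\lambda_2+2\gamma-\ell}.$$
Comparing the two bounds proves Theorem 1. ∎

## VI. Oblivious Transfer Protocols and the Lower Bounds

### A. Interactive Slepian–Wolf compression with a decoy

We use the setting of Theorem 2. For $1\le j\le R$, let
$$a_j=\lambda_{\min}+(j-1)\Delta,\qquad m_j=\lfloor a_j\rfloor-c,$$
and define the $j$th slice by
$$\mathcal T_j(x)=\{z:\ a_j\le h(z|x)<a_j+\Delta\}.$$
The hash length $m_j$ is deliberately about $c$ bits too short for unique decoding. For $z\in\mathcal T_j(x)$,
$$2^{c}\,\mathrm P_{Z|X}(z|x)\le2^{-m_j}\le2^{c+2}\,\mathrm P_{Z|X}(z|x). \tag{8}$$

**Protocol 1: Compression with a decoy.**

1. Party 1 draws and announces two independent hash functions on the range of $Z$. The first, $f$, has uniform and pairwise independent $m_R$-bit values. The second, $g$, is 2-universal with $t$-bit values, called *tags*.
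2. Party 2 sets $S_B=f(Z)$ and draws $S_{1-B}$ uniformly from $\{0,1\}^{m_R}$.
3. For stages $j=1,\dots,R$:
   - Party 2 extends the revealed prefixes of $S_0$ and $S_1$ to $m_j$ bits.
   - For $i=0,1$, Party 1 lists, in a fixed order, all $z\in\mathcal T_j(X)$ for which $f(z)$ agrees with $S_i$ in the first $m_j$ bits.
   - Party 1 pairs the $k$th entry of list 0 with the $k$th entry of list 1, for every $k$ for which both exist. It retains only the first $M$ pairs formed over all stages. For each pair $(z_0,z_1)$ retained at this stage, it sends $(g(z_0),g(z_1))$.
   - If some pair has tag $g(Z)$ in position $B$, Party 2 announces the index of the first such pair. Party 1 outputs that pair as $(Z_0,Z_1)$, and the protocol stops. Otherwise Party 2 asks to continue.
4. If no index is announced, Party 1 outputs a fixed pair.

For the analysis, form the lists and pairs of all $R$ stages, whether or not these stages are reached. They depend only on $(X,f,S_0,S_1)$. Call a retained pair *clean* if, in each of the two positions, its tag differs from the tags of all earlier pairs in that position.

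Let $\mathcal G_0$ be the event that $Z$ is entry $B$ of a clean retained pair. On $\mathcal G_0$, the protocol stops at this pair and $Z_B=Z$.

**Lemma 7 (Performance of Protocol 1).** For $b=0,1$:

(i) $\mathrm P_b(\mathcal G_0^c)\le\varepsilon_0$.

(ii) Condition (4) holds with $\delta_2=\varepsilon_0+\Delta$.

(iii) $\mathrm P_b\big(\mathcal G_0,\ \mathrm P_{Z'|Y}(Z_{1-b}|Y)>2^{-\lambda}\big)\le2^{c+2}\Pr\big(h(Z'|Y)<\lambda\big)$.

(iv) With $E=(Y,f,g,S_{1-b})$, every $z$ satisfies
$$\mathrm P_b(Z_{1-b}=z,\ \mathcal G_0\mid E)\le2^{\lambda_{\max}}\,\mathrm P_{Z'|Y}(z|Y).$$

*Proof.* (i) Fix $X=x$ and put $\mu_j=|\mathcal T_j(x)|2^{-m_j}$. By (8), $\sum_j\mu_j\le2^{c+2}$. There are four ways in which $\mathcal G_0$ can fail.

First, $Z$ may lie in no slice. Averaged over $X$, this gives the first term of $\varepsilon_0$.

Second, $Z$ may lie in some $\mathcal T_j(x)$ and remain unpaired. For an $m_j$-bit string $v$, let $n_v$ be the number of elements of $\mathcal T_j(x)$ whose hash begins with $v$. If the real prefix is $v$ and the decoy prefix is $v'$, then $(n_v-n_{v'})_+$ entries of the real list are unpaired. By (8), each has probability at most $2^{-m_j-c}$ of being $Z$. The probability of this failure in slice $j$ is therefore at most
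$$\mathbb E\sum_{v,v'}2^{-2m_j-c}(n_v-n_{v'})_+\le2^{-c}\,2^{-m_j}\sum_v\mathbb E|n_v-\mu_j|\le2^{-c}\sqrt{\mu_j}.$$
The first inequality uses $(n_v-n_{v'})_+\le(n_v-\mu_j)_++(\mu_j-n_{v'})_+$. The second holds because $n_v$ has mean $\mu_j$ and, by pairwise independence, variance at most $\mu_j$. By the Cauchy–Schwarz inequality, the sum over $j$ is at most $2\sqrt{R2^{-c}}$.

Third, more than $M$ pairs may be formed. The number of pairs is at most the total length of the decoy lists, whose mean is $\sum_j\mu_j$. By Markov's inequality, this failure has probability at most $2^{-\gamma}$.

Fourth, the retained pair containing $Z$ may not be clean. The entries in any one position are distinct, and the pairs are independent of $g$. This failure has probability at most $2M2^{-t}=2\cdot2^{-\gamma}$.

Adding the four bounds gives (i).

(ii) Fix $(x,f,g)$, whose law does not depend on $B$. When an index is announced, the rest of Party 1's view is determined by $v=(j,v_0,v_1,k)$, consisting of the last stage, the two prefixes and the index. These data determine the selected pair $(z_0,z_1)$ and whether it is clean.

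If the pair is clean, then under $\mathrm P_b$ the outcome $v$ occurs together with $\mathcal G_0$ exactly when $Z=z_b$ and the decoy begins with $v_{1-b}$. Thus
$$\mathrm P_b(v,\ \mathcal G_0\mid x,f,g)=\mathrm P_{Z|X}(z_b|x)\,2^{-m_j}.$$
If the pair is not clean, this probability is zero for both values of $b$. Since $z_0$ and $z_1$ lie in the same slice, the probabilities for $b=0$ and $b=1$ are within a factor $2^\Delta$ of each other. The two laws of the view therefore have common mass at least $2^{-\Delta}(1-\varepsilon_0)\ge1-\Delta-\varepsilon_0$.

(iii) Given $(X,Y)=(x,y)$, an element $z\in\mathcal T_j(x)$ enters the decoy list with probability $2^{-m_j}$. By (8),
$$\mathrm P_b(Z_{1-b}=z,\ \mathcal G_0\mid x,y)\le2^{c+2}\,\mathrm P_{Z|X}(z|x).$$
Sum over those $z$ with $\mathrm P_{Z'|Y}(z|y)>2^{-\lambda}$, and average over $(x,y)$.

(iv) On $\mathcal G_0$, the equality $Z_{1-b}=z$ forces $\mathrm P_{Z|X}(z|X)\ge2^{-\lambda_{\max}}$. Moreover, $(f,g,S_{1-b})$ is independent of $(X,Y)$. Markov's inequality bounds the probability in question by
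$$2^{\lambda_{\max}}\,\mathbb E\big[\mathrm P_{Z|X}(z|X)\mid Y\big]=2^{\lambda_{\max}}\,\mathrm P_{Z'|Y}(z|Y).\qquad ∎$$

*Proof of Theorem 2.* Let
$$\mathcal G=\mathcal G_0\cap\{\mathrm P_{Z'|Y}(Z_{1-b}|Y)\le2^{-\lambda}\}.$$
By (i) and (iii), $\mathrm P_b(\mathcal G^c)\le\varepsilon_1$. Let $T$ record the stage and the two tags of every retained pair. It takes at most $(1+R4^t)^M=2^\kappa$ values, and the view of Party 2 is a function of $(E,T)$. By (ii) and (iv), Lemma 6 applies with $H=\lambda-\lambda_{\max}$. ∎

### B. Reflecting the Gaussian noise

The two candidates of Protocol 1 behave like independent channel outputs. For the Gaussian source we can give them opposite noise vectors instead.

In this subsection $X$, $N$ and $Y=X+N$ denote vectors in $\mathbb R^n$. Put $\sigma^2=s/(1+s)$, so that the law of $X$ given $Y$ is $\mathcal N(\sigma^2Y,\sigma^2I)$. Fix $0<\eta<1$ and let $\theta=1/n$, where $n$ is large enough that $\theta\le\eta$.

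Let $[\cdot]$ denote coordinatewise rounding to the nearest integer; ties have probability zero. Define
$$\bar X=[X/\theta],\qquad\bar Y=[Y/\theta],\qquad D=\bar Y-\bar X,$$
$$\mathcal T=\{z\in\mathbb Z^n:\ \|\theta z\|\le(1+\eta)\sqrt n\},\qquad 
A=(2\pi e)^{n/2}\Big(\frac{1+2\eta}{2\theta}\Big)^n.$$
By Bertrand's postulate, there is a prime $p$ with $nA\le p\le2nA$.

**Protocol 2: Reflection.**

1. Party 1 draws $u$ uniformly from $\mathbb Z_p^n$. Let $f(z)=\langle u,z\rangle\bmod p$ and $\Lambda=\ker f\subseteq\mathbb Z^n$. Party 1 sends $u$ and $T=f(\bar X)$. Both parties use a fixed rule to choose $a\in\mathbb Z^n$ with $f(a)=T$.
2. Party 2 sends the class $S$ of $(-1)^B(\bar Y-a)$ in the finite group $\mathbb Z^n/2\Lambda$.
3. Party 1 looks for a unique $\hat D\in\mathcal T$ in the class $S-(\bar X-a)$. If there is none, or more than one, it sets $\hat D=0$.
4. Party 1 outputs $Z_0=\bar X+\hat D$ and $Z_1=\bar X-\hat D$. Party 2 outputs $Z=\bar Y$.

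**Lemma 8 (Performance of Protocol 2).** As $n\to\infty$, Protocol 2 satisfies the hypotheses of Lemma 6 with $\varepsilon\to0$, $\delta_2\le1/(2\sqrt n)$, and
$$H-\kappa\ge n\Big[\frac12\log(4\sigma^2)-\frac\eta2\log e-\log(1+2\eta)\Big]-\log(2n). \tag{9}$$

*Proof.* Since $\bar X-a\in\Lambda$, this vector is congruent to its negative modulo $2\Lambda$. Hence
$$S-(\bar X-a)\equiv(-1)^BD\pmod{2\Lambda}. \tag{10}$$

*Privacy of $B$.* By (10), the view of Party 1 is a function of $(X,u,(-1)^BD)$. Fix $(X,u)$ and let $\xi=X-\theta\bar X$, so that $\|\xi\|\le\theta\sqrt n/2$. Then $D=[(N+\xi)/\theta]$. By the symmetry of $N$, the vector $-D$ has the law of $[(N-\xi)/\theta]$. Data processing and Pinsker's inequality give
$$\delta_2\le\mathbb E\,d\big(\mathcal N(\xi,I),\mathcal N(-\xi,I)\big)\le\mathbb E\|\xi\|\le\frac1{2\sqrt n}.$$

*Decoding.* Put $D^*=(-1)^BD$. Since $\|\theta D^*\|\le\|N\|+\theta\sqrt n$, we have $D^*\in\mathcal T$ with probability tending to one. Any competing $z\in\mathcal T$ must satisfy
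$$z\equiv D^*\pmod{2\mathbb Z^n}\qquad\text{and}\qquad f\big((z-D^*)/2\big)=0.$$

Consider the points $\theta z$ for $z\in\mathcal T$ satisfying the first condition. The open cubes of side $2\theta$ centered at these points are disjoint and lie in a ball of radius $(1+2\eta)\sqrt n$. A ball of radius $r\sqrt n$ has volume at most $(2\pi e r^2)^{n/2}$. There are therefore at most $A$ such points.

For each of them other than $D^*$, the integer vector $(z-D^*)/2$ is nonzero. Its entries have absolute value at most $2n^{3/2}$, which is less than $p$ for large $n$. It is thus nonzero modulo $p$. Since $u$ is independent of $D^*$, the second condition holds with probability $1/p$. Consequently,
$$\mathrm P_b(\hat D\ne D^*)\le\mathrm P_b(D^*\notin\mathcal T)+A/p\to0.$$
When $B=b$ and $\hat D=D^*$,
$$Z_b=\bar Y,\qquad Z_{1-b}=2\bar X-\bar Y. \tag{11}$$

*Uncertainty about the other candidate.* Take $E=(Y,u)$ and $\kappa=\log p$. Given $B=b$, the view of Party 2 is a function of $(E,T)$. Let
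$$\mathcal G=\{\hat D=D^*\}\cap\{\|X-\sigma^2Y\|^2\ge n\sigma^2(1-\eta)\}.$$
Its probability tends to one by the preceding bound and the law of large numbers.

Given $E$, relation (11) shows that the event $\{Z_{1-b}=z\}\cap\mathcal G$ determines $\bar X$, and so confines $X$ to a cube of side $\theta$. The second condition in $\mathcal G$ bounds the conditional density of $X$. Hence
$$\mathrm P_b(Z_{1-b}=z,\ \mathcal G\mid E)\le\theta^n(2\pi\sigma^2)^{-n/2}e^{-n(1-\eta)/2}=:2^{-H}.$$
Subtracting $\kappa\le\log(2nA)$ from $H$ cancels the terms in $\theta$ and gives (9). ∎

## VII. Asymptotic Optimality

### A. Proof of Theorem 4

**Achievability.** We prove a slightly more general statement, which is also needed for Theorem 3: for any IID source and any function $Z$ of $Y$ with finitely many values,
$$C\ge H(Z'|Y)-H(Z|X)=I(X\wedge Z'|Y). \tag{12}$$

If $H(Z|X)=0$, then $Z'=Z$ and the right side is zero. Otherwise, fix $\eta>0$ and apply Theorem 2 to $(X^n,Y^n,Z^n)$ with
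$$\lambda_{\min}=nH(Z|X)-n^{0.6},\qquad\Delta=n^{-0.1},\qquad R=\lceil2n^{0.7}\rceil,$$
$$c=\lceil0.8\log n\rceil,\qquad\gamma=\lceil0.1\log n\rceil,\qquad\lambda=n\big(H(Z'|Y)-\eta\big).$$

Because $Z$ takes finitely many values, $h(Z|X)$ has finite variance. Chebyshev's inequality, together with $R2^{-c}\to0$, gives $\varepsilon_0\to0$. The density $h(Z'^n|Y^n)$ is a sum of nonnegative IID variables with finite mean. By the Chernoff bound, it falls below $\lambda$ with exponentially small probability. Since $2^c=O(n^{0.8})$, we get $\varepsilon_1\to0$.

Finally, $\kappa=O(n^{0.9}\log n)$ and $\lambda_{\max}=nH(Z|X)+o(n)$. Letting $\eta\to0$ proves (12).

For finite alphabets, take $Z=Y$. For a channel, Party 1 first sends IID inputs from a distribution attaining $J(W)$.

**Converse.** Take $W'=W$ and $\beta=\alpha$ in Theorem 1. Given the past and $X_i=x$, the $i$th terms of $\zeta_1$ and $\zeta_2$ both have mean
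$$\phi_\alpha(x)=\sum_{y,y'}W(y|x)W(y'|x)\log\frac{W(y'|x)}{\alpha(y'|y)}.$$
For every input distribution,
$$\mathbb E\,\phi_\alpha(X)=J(X,Y)+\mathbb E\,D\big(\mathrm P_{Y'|Y}(\cdot|Y)\,\big\|\,\alpha(\cdot|Y)\big),$$
where $D(\cdot\|\cdot)$ is the relative entropy. The infimum over strictly positive $\alpha$ is therefore $J(X,Y)$.

For a source, choose $\alpha$ with $\mathbb E\phi_\alpha(X)\le J+\eta$. For a channel, note that $\mathbb E\phi_\alpha(X)$ is linear in $\mathrm P_X$, which ranges over a compact simplex, and is convex and continuous in $\alpha$. The minimax theorem gives a strictly positive $\alpha$ with $\max_x\phi_\alpha(x)\le J(W)+\eta$.

In both cases, $\zeta_k-\sum_i\phi_\alpha(X_i)$ is a sum of bounded martingale differences for $k=1,2$, even when the inputs are chosen adaptively. Hence both tail probabilities in (5) vanish for $\lambda_1=\lambda_2=n(J+2\eta)$. Since $\varepsilon+\delta_1+\delta_2<1$, condition (5) holds for a constant $\gamma$ and all large $n$. Thus $\ell\le2n(J+2\eta)+3\gamma$, and $\eta$ is arbitrary. ∎

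### B. Proof of Theorem 3

**Achievability.** For the source, Lemmas 6 and 8, with $\gamma=\sqrt n$ and then $\eta\to0$, show that
$$C\ge\frac12\log(4\sigma^2)=\frac12\log\frac{4s}{1+s}$$
for every $s>0$.

For the other lower bound, apply (12) along a refining sequence of finite quantizers of $Y$ that generates the Borel sets. We have $I(X\wedge Z'|Y)=I(X\wedge Z')-I(Y\wedge Z')$, and both terms converge to their unquantized values [5]. Therefore
$$C\ge I(X\wedge Y'|Y)=\frac12\log(1+\sigma^2)=\frac12\log\frac{1+2s}{1+s}.$$

For the channel, Party 1 draws IID $\mathcal N(0,s')$ inputs with $s'<s$. It sends them if they meet the power constraint and sends zeros otherwise. The parties then run the source protocol. This execution agrees with that of the source model outside an event of vanishing probability, so the left sides of (2)–(4) change by $o(1)$. Now let $s'\uparrow s$.

**Converse.** Let $\nu=\max\{0,1-1/s\}$, and let $W'$ be the channel
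$$Q=\sqrt\nu\,X+N',\qquad N'\sim\mathcal N(0,1).$$
Take $\alpha$ and $\beta$ to be the conditional densities of $Q$ given $Y$ and of $Y$ given $Q$ when $X\sim\mathcal N(0,s)$. For this input, the per-letter means of $\zeta_1$ and $\zeta_2$ are
$$I_1=I(X\wedge Q|Y)=\frac12\log\Big(1+\frac{\nu s}{1+s}\Big),\qquad 
I_2=I(X\wedge Y|Q)=\frac12\log\Big(1+\frac{s}{1+\nu s}\Big).$$

Write $\alpha(\cdot|y)=\mathcal N(wy,v)$. At input $x$, a term of $\zeta_1$ equals
$$\frac12\log v+\frac{\log e}2\left[\frac{\big((\sqrt\nu-w)x+N'-wN\big)^2}{v}-N'^2\right].$$
Its mean is a nondecreasing affine function of $x^2$, which must equal $I_1$ at $x^2=s$. Its variance is $O(1+x^2)$. The same argument applies to $\zeta_2$, with $I_2$ in place of $I_1$.

Under the power constraint, the conditional means of the terms of $\zeta_k$ therefore sum to at most $nI_k$, and the remaining martingale has variance $O(n)$. In the source model, $\zeta_k$ is an IID sum with mean $nI_k$ and variance $O(n)$. In either model, Chebyshev's inequality shows that the tail probabilities in (5) vanish for $\lambda_k=nI_k+n^{2/3}$. Theorem 1 gives
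$$\limsup_{n\to\infty}\frac1nL_n(\varepsilon,\delta_1,\delta_2)\le I_1+I_2.$$

For $s\ge1$ we have $I_1=\frac12\log\frac{2s}{1+s}$ and $I_2=\frac12$, so the sum is $\frac12\log\frac{4s}{1+s}$. For $s<1$ we have $I_1=0$ and $I_2=\frac12\log(1+s)$. ∎

*Remark 4.* Given $Q$, the candidates $X+N$ and $X-N$ have covariance $\mathrm{Var}(X|Q)-1$. Our choice of $Q$ makes this covariance zero. Such a choice is possible exactly when $s\ge1$, which explains the range of the exact formula.

## VIII. Conclusion

Both protocols leave the sender with two equally plausible candidates for the receiver's observation. Spectrum slicing produces such candidates for every finite source and attains at least half of the OT capacity. Reflection produces them for the Gaussian source and, when $s\ge1$, meets the converse obtained through secret key agreement. We have not determined the exact capacity of the Gaussian channel for $s<1$, or that of the binary symmetric channel. We also do not know whether the same rates can be achieved against parties who deviate from the protocol.
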